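\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Ll}{\mathbb L}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
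\newcommand{\pow}{\mathcal P}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\fs}{\Vdash^*}
\numberwithin{equation}{section}

\begin{document}
\title[A minimal failure of SCH]{A minimal failure of the singular cardinal hypothesis at $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the singular cardinal hypothesis can be destroyed by a minimal generic extension. From a $(\kappa+2)$-strong cardinal $\kappa$ with infinitely many measurable cardinals above it, we build models $V_1\subsetneq V_2$ with the same cardinals, cofinalities and bounded subsets of $\aleph_\omega$, and with no model of ZFC strictly between them. In $V_1$ the GCH holds up to and including $\aleph_\omega$, while in $V_2$ we have $2^{\aleph_\omega}=\aleph_{\omega+2}$. Stronger hypotheses give every finite gap at $\aleph_\omega$, and arbitrarily large gaps at larger singular cardinals.
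\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A generic extension $V_2$ of $V_1$ is \emph{minimal} if $V_1[x]=V_2$ for each set of ordinals $x\in V_2\setminus V_1$. Prikry forcing is far from minimal \cite{GKK}, but Koepke, R\"asch and Schlicht \cite{KRS} and Yang \cite{Yang} found minimal tree versions of it. Gitik and Golshani \cite{GG} recently brought this down to $\aleph_\omega$. Starting with a measurable cardinal, they obtain a minimal extension that adds a cofinal $\omega$-sequence to $\aleph_\omega$, preserves cofinalities, and adds no bounded subset of $\aleph_\omega$.

The main use of Prikry-type forcing at $\aleph_\omega$ is to violate the singular cardinal hypothesis (SCH), see \cite{Magidor,GM}. Extender-based forcing does this by adding many $\omega$-sequences, each of which generates only a small part of the extension. It is natural to ask whether the power of a singular cardinal must always be raised piece by piece in this way. We show that it can be raised in one indivisible step.

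\begin{theorem}\label{thm:main}
Assume GCH. Let $2\le k<\omega$, let $\kappa$ be $(\kappa+k)$-strong, and suppose that there are infinitely many measurable cardinals above $\kappa$. Then $V$ has generic extensions $V_1\subsetneq V_2$ such that:
\begin{enumerate}
\item the two models agree on cardinals, cofinalities and bounded subsets of $\kappa$;
\item $\kappa=\aleph_\omega$ is a strong limit in both, and GCH holds below it if $k=2$;
\item SCH holds in $V_1$, so $2^{\aleph_\omega}=\aleph_{\omega+1}$ there, while $2^{\aleph_\omega}=\aleph_{\omega+k}$ in $V_2$;
\item $V_2=V_1[C]$ for a cofinal $\omega$-sequence $C$ in $\kappa$;
\item $V_2$ is a minimal extension of $V_1$.
\end{enumerate}
\end{theorem}

If $\kappa$ is not required to become $\aleph_\omega$, there is no bound on the gap.

\begin{theorem}\label{thm:main2}
Assume GCH. Let $\kappa$ be strong, let $\lambda\ge\kappa^{++}$ be regular, and suppose that there are infinitely many measurable cardinals above $\lambda$. Then $V$ has generic extensions $V_1\subsetneq V_2$, preserving all cardinals $\ge\kappa$ and satisfying (1), (4) and (5) above, such that $\kappa$ is a strong limit of cofinality $\omega$ in both, SCH holds in $V_1$, and $2^\kappa=\lambda$ in $V_2$.
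\end{theorem}

The closest earlier results on changing cardinal arithmetic by one small set are due to Shelah and Woodin \cite{SW} and to Friedman and Golshani \cite{FG}, who destroy instances of GCH by adding a single real. Those extensions add bounded subsets of $\aleph_\omega$, and minimality is not considered there. As in those papers, we need large cardinals above the place where the power changes. Section~\ref{sec:large} gives a reason: no $\kappa^{+n}$-c.c.\ forcing over $V_1$ can do the job. In particular, the $\kappa^{++}$-c.c.\ forcings of \cite{GM} cannot. We do not claim that our hypotheses are optimal. Nor does our $V_1$ satisfy the full GCH, since $2^{\kappa^+}$ is large in it.

The proof has two steps. In Section~\ref{sec:ult} we compress an extender of length $\lambda$ into single $\kappa$-complete ultrafilters $\cU_t$ on much larger cardinals, while keeping $2^\kappa=\kappa^+$. These ultrafilters are indexed by finite sequences $t$. They all project to the same normal measure, but every generator not computable from $\kappa$ carries a code for $t$. In Section~\ref{sec:forcing} we use them in a tree Prikry forcing with interleaved collapses. The model $V_1$ contains the normal Prikry sequence and the collapses, and $V_2$ contains the whole generic branch. Any new subset of $\kappa$ reveals infinitely many generators, and these reveal the branch. A canonization theorem extends this to all sets of ordinals.

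The idea of letting the ultrafilter remember the stem comes from \cite{KRS,Yang}, and the idea of putting the collapses into the smaller model comes from \cite{GM,GG}. We also use Woodin's techniques of altering a generic filter and of guiding generics. For these, and for standard facts on lifting embeddings, see \cite{Cummings,Gitik}.

\section{A system of ultrafilters}\label{sec:ult}

A poset is $\theta$-closed if its decreasing sequences of length less than $\theta$ have lower bounds. In this section and the next we assume the following.

\begin{hypothesis}\label{hyp}
GCH holds and $\lambda\ge\kappa^{++}$ is regular. The extender embedding $j:V\to M$ has critical point $\kappa$, we have ${}^\kappa M\subseteq M$, and
\[
M=\{j(f)(\beta): f:\kappa\to V,\ \beta<\lambda\}.
\]
The function $\ell:\kappa\to\kappa$ satisfies $j(\ell)(\kappa)=\lambda$, and each $\ell(\alpha)$ is a regular cardinal $\ge\alpha^{++}$. Finally, $\mu_0<\mu_1<\cdots$ are measurable cardinals above $\lambda$, with supremum $\mu$.
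\end{hypothesis}

It follows that $\lambda<j(\kappa)$, $|j(\kappa)|=\lambda$, $j(\lambda)<\mu_0$ and $j(\mu_n)=\mu_n$. Put
\[
X=\{j(f)(\kappa):f:\kappa\to V\}\prec M.
\]
Then $X$ is closed under $\kappa$-sequences, $\kappa^+\cup\{\lambda\}\subseteq X$, and $|X\cap V^M_{j(\kappa)+1}|=\kappa^+$. Fix $\gamma\in\lambda\setminus X$ and let $F=\{A\subseteq\kappa:\gamma\in j(A)\}$. This is a nonprincipal $\kappa$-complete ultrafilter.

\subsection{Cohen subsets modulo an ultrafilter}
Let $\A$ be the set of partial functions from $\mu\times\lambda$ to $\kappa$ of size at most $\kappa$, ordered by reverse inclusion. Let $F^k$ be the $k$-th Fubini power of $F$, with the first coordinate quantified outermost.

\begin{definition}
A condition in $\R$ is a family $p=\langle p_s:s\in\kappa^{<\omega}\rangle$ of elements of $\A$. We put $p\le q$ if $\{s\in\kappa^k:p_s\supseteq q_s\}\in F^k$ for every $k<\omega$. For $k=0$ this means $p_\emptyset\supseteq q_\emptyset$.
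\end{definition}

Thus $\R$ is equivalent to the product of the images of $\A$ in the ultrapowers by the $F^k$. These ultrapowers are closed under $\kappa$-sequences, so $\R$ is $\kappa^+$-closed. It is $\kappa^{++}$-c.c.\ by the $\Delta$-system lemma.

For $\eta<\kappa$ let $p^\eta=\langle p_{\langle\eta\rangle\cat s}:s\in\kappa^{<\omega}\rangle\in\R$. Since $F$ is countably complete,
\begin{equation}\label{eq:order}
p\le q\iff p_\emptyset\supseteq q_\emptyset\text{ and }\{\eta:p^\eta\le q^\eta\}\in F.
\end{equation}
Let $\bar\R$ have the same elements as $\R$, ordered by requiring $p_\emptyset\supseteq q_\emptyset$ and $p^\eta\le q^\eta$ for \emph{all} $\eta$. So $\bar\R$ is the full product $\A\times\R^\kappa$. The identity map is a projection from $\bar\R$ to $\R$: if $p\le q$ in $\R$, then replacing $p^\eta$ by $q^\eta$ on an $F$-null set gives an equivalent condition that is below $q$ in $\bar\R$.

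Let $\bar H$ be $\bar\R$-generic over $V$, let $H$ be the $\R$-generic filter it generates, and put $g_\eta=\{p^\eta:p\in\bar H\}$. The coordinate $\emptyset$ of $H$ gives generic functions $z_\xi:\lambda\to\kappa$ for $\xi<\mu$, namely $z_\xi(\beta)=p_\emptyset(\xi,\beta)$ for suitable $p\in H$. By \eqref{eq:order}, $H$ can be computed from the coordinate $\emptyset$ together with any tail of $\langle g_\eta:\eta<\kappa\rangle$. Therefore
\begin{equation}\label{eq:mutual}
g_\eta\times g_{\eta'}\text{ is $\R\times\R$-generic over }V[H]\qquad(\eta\ne\eta').
\end{equation}

Both posets are $\kappa^+$-closed, so $j[\bar H]$ and $j[H]$ generate generic filters over $M$. Hence $j$ lifts to $V[\bar H]$. Its restriction $j:V[H]\to M[j(H)]$ is definable in $V[H]$, and every element of $M[j(H)]$ is $j(f)(\beta)$ for some $f\in V[H]$ and $\beta<\lambda$. Put
\[
g=j(\langle g_\eta:\eta<\kappa\rangle)(\gamma).
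\]

\begin{lemma}\label{lem:g}
The filter $g$ is $j(\R)$-generic over $M[j(H)]$ and belongs to $V[H]$.
\end{lemma}
\begin{proof}
Genericity follows from \eqref{eq:mutual} by elementarity. The filter $g$ is generated by the conditions $j(p)^\gamma$ for $p\in\bar H$. By \eqref{eq:order} and the definition of $F$, if $p\le q$ in $\R$ then $j(p)^\gamma\le j(q)^\gamma$. So $g$ is also generated by $\{j(q)^\gamma:q\in H\}$.
\end{proof}

A \emph{variant} of $p\in\R$ is a condition obtained by changing fewer than $\kappa$ values of the function $p_\emptyset$, without changing its domain. A condition has at most $\kappa$ variants.

\begin{lemma}\label{lem:variant}
In $V[H]$, if $O\subseteq\R$ is dense open, then so is the set of conditions all of whose variants lie in $O$. The same holds for $\R\times\R$, with variants taken in both coordinates.
\end{lemma}
\begin{proof}
If $p'\le p$, then each variant of $p'$ extends a variant of $p$. This gives openness. For density, start with $p$ and run through the at most $\kappa$ changes that produce variants of $p$. At each step, apply the change to the current condition, extend into $O$, and undo the change. We obtain $p'\le p$ such that applying any of these changes to $p'$ gives a member of $O$. Repeat this procedure $\kappa$ times, at limits taking lower bounds whose coordinate $\emptyset$ is the union of the earlier ones. As $\kappa$ is regular, any change to the final condition was treated at some stage. The proof for pairs is the same.
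\end{proof}

For $r\in j(\R)$, define $r^*$ by resetting $r_\emptyset(0,j(\beta))$ to be $\beta$ whenever $\beta<\lambda$ and $(0,j(\beta))\in\dom r_\emptyset$. Since $r$ has the form $j(f)(\beta')$, there is a set $d\in V$ of size $\kappa$ with $\dom r_\emptyset\subseteq j(d)$. So at most $\kappa$ values are changed. Thus $r^*\in M$, and $r^*$ is a variant of $r$ in the sense of $M$. The map $r\mapsto r^*$ preserves order. By Lemmas~\ref{lem:g} and~\ref{lem:variant}, $\{r^*:r\in g\}$ generates a filter $g^*\in V[H]$ that is $j(\R)$-generic over $M[j(H)]$.

\begin{lemma}\label{lem:W}
For each $n$ there is in $V[H]$ a $\kappa$-complete ultrafilter $\cW_n$ on $\mu_n$ whose ultrapower embedding $J_n:V[H]\to M_n$ has the following properties.
\begin{enumerate}
\item $[\mathrm{id}]=\mu_n$, and $J_n$ agrees with $j$ on $V_{\kappa+1}$ and on $\lambda+1$.
\item $M_n$ and $M$ have the same $V_{j(\kappa)+1}$.
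\item $[\xi\mapsto z_\xi(\beta)]=\beta$ for every $\beta<\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i_n:V\to N_n$ be the ultrapower by a normal measure on $\mu_n$. Then $i_n(\mu)=\mu$ and $i_n(\R)=\R$, and $i_n$ acts on a condition by renaming each index $\xi<\mu$ as $i_n(\xi)$. The set $\mu\setminus i_n[\mu]$ has size $\mu$ and contains $\mu_n$. Fix a bijection from $\mu$ onto it that sends $0$ to $\mu_n$. Renaming indices along $i_n$ in the first factor, and along this bijection in the second, identifies $\R\times\R$ with $\R$. So whenever $g'$ is $\R$-generic over $V[H]$, the embedding $i_n$ lifts to
\[
i_n^{g'}:V[H]\to N_n[H\times g'].
\]
Every element of the target is $i_n^{g'}(f)(\mu_n)$ for some $f\in V[H]$. Moreover $i_n^{g'}(\vec z\,)_{\mu_n}$ is the function with index $0$ added by the coordinate $\emptyset$ of $g'$.

By elementarity we can carry out this construction over $M[j(H)]$, using $g^*$. We get an embedding $i:M[j(H)]\to M_n$ with critical point $\mu_n$, where $M_n\subseteq M[j(H)][g^*]$. Let $J_n=i\circ j$ and $\cW_n=\{A\subseteq\mu_n:\mu_n\in J_n(A)\}$. These are definable in $V[H]$. By the definition of $g^*$,
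\[
J_n(\xi\mapsto z_\xi(\beta))(\mu_n)=J_n(\vec z\,)_{\mu_n}(j(\beta))=\beta\qquad(\beta<\lambda).
\]
Every element of $M_n$ has the form $i(j(f)(\beta))(\mu_n)=J_n(f)(\beta)(\mu_n)$, and hence the form $J_n(f')(\mu_n)$. So $J_n$ is the ultrapower embedding of $\cW_n$, and (3) holds. Clauses (1) and (2) hold because $j(\lambda)<\mu_n$ and $j(\R)$ adds no $j(\kappa)$-sequences.
\end{proof}

\subsection{A canonization result}
The next property is a $\Delta$-system lemma in which every set outside the root reveals $z_\xi(\gamma)$ through its trace on a fixed small set.

\begin{definition}\label{def:detect}
A filter $\cU$ on $\mu_n$ \emph{detects $\gamma$} if the following holds. Let $|\Omega|<\mu_n$, and for $\xi<\mu_n$ let $Y_\xi\subseteq\pow(\Omega)$ have size at most $\kappa$. Then there are $Z\subseteq\pow(\Omega)$ and $a\subseteq\Omega$, both of size at most $\kappa$, and $\psi:\pow(a)\to\kappa$ such that for $\cU$-almost all $\xi$,
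\[
\psi(y\cap a)=z_\xi(\gamma)\quad\text{for all }y\in Y_\xi\setminus Z.
\]
\end{definition}

We may always enlarge $Z$ and $a$, adjusting $\psi$ accordingly.

\begin{lemma}\label{lem:detect}
In $V[H]$, the ultrafilter $\cW_n$ detects $\gamma$.
\end{lemma}
\begin{proof}
We may assume that $\Omega$ is an ordinal $\delta<\mu_n$. In $V[H]$ choose $\R$-names $\dot y_b$, for $b<\kappa$, for subsets of $\delta$, such that every member of $i_n^{\dot g'}(\vec Y)_{\mu_n}$ is forced to be among them. Say that $q$ \emph{decides} $\dot y_b$ if it decides all the statements $\zeta\in\dot y_b$.

For $b,b'<\kappa$ consider the pairs $(q,q')\in\R\times\R$ such that
\begin{equation}\label{eq:split}
\parbox{0.78\textwidth}{either $q$ decides $\dot y_b$, or there is $\zeta<\delta$ such that $q$ decides $\zeta\in\dot y_b$ and $q'$ decides $\zeta\in\dot y_{b'}$, in opposite ways.}
\end{equation}
These form a dense open set. Indeed, if $q$ leaves $\zeta\in\dot y_b$ undecided, we can first extend $q'$ to decide $\zeta\in\dot y_{b'}$ and then extend $q$ to decide the other way. By closure and Lemma~\ref{lem:variant}, the set $O$ of pairs all of whose variants satisfy \eqref{eq:split} for all $b,b'$ is dense open.

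Work for a moment in $V[\bar H]$. By \eqref{eq:mutual}, $g_\eta\times g_{\eta'}$ meets $O$ whenever $\eta\neq\eta'$. Any $\kappa$ members of $g_\eta$ have a lower bound in $g_\eta$. So there are $r_\eta\in g_\eta$ with $(r_\eta,r_{\eta'})\in O$ for all $\eta\ne\eta'$. The sequence $\vec r=\langle r_\eta:\eta<\kappa\rangle$ lies in $V$, and $j(\vec r\,)(\gamma)\in g$.

Return to $V[H]$. Let $Z$ be the set of all values of names $\dot y_b$ decided by variants of the $r_\eta$. Let $a$ contain a witness $\zeta$ to the second alternative of \eqref{eq:split}, when there is one, for all $b,b'$ and all variants $q,q'$ of conditions $r_\eta,r_{\eta'}$. Both sets have size at most $\kappa$. Say that $v\subseteq a$ \emph{fits} $\eta$ if there are $b<\kappa$ and a variant $q$ of $r_\eta$ such that $q$ does not decide $\dot y_b$, and $v$ agrees with every decision of $q$ about $\zeta\in\dot y_b$ for $\zeta\in a$. By \eqref{eq:split}, $v$ fits at most one $\eta$. Let $\psi(v)$ be this $\eta$, or $0$ if there is none.

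Now let $y\in J_n(\vec Y)_{\mu_n}$. Then $y$ is the $g^*$-interpretation of $j(\langle\dot y_b\rangle)_b$ for some $b<j(\kappa)$. The condition $(j(\vec r\,)(\gamma))^*$ belongs to $g^*$ and is a variant of $j(\vec r\,)(\gamma)$. If it decides this name, then $y\in j(Z)$. Otherwise $y\cap j(a)$, which lies in $M[j(H)]$ by closure, fits $\gamma$, and so $j(\psi)(y\cap j(a))=\gamma$. The sets $j(Z)$, $j(a)$ and $j(\psi)$ have hereditary size less than $\mu_n$ in $M[j(H)]$, so they equal $J_n(Z)$, $J_n(a)$ and $J_n(\psi)$. We conclude by \L o\'s's theorem and Lemma~\ref{lem:W}(3).
\end{proof}

We shall twice need to pass between names and ground model sets. If $\tau$ is an $\Ss$-name for a subset of $\delta$ and $s\in\Ss$, put
\[
\tau|s=\{(s',\zeta)\in\Ss\times\delta:s'\le s\text{ and }s'\Vdash\zeta\in\tau\}.
\]
For $y\subseteq\Ss\times\delta$ and a filter $S$, put $y[S]=\{\zeta:(\exists s\in S)\ (s,\zeta)\in y\}$. If $S$ is generic and $s\in S$, then $(\tau|s)[S]=\tau[S]$. The forcing theorem gives the following for any $a\subseteq\delta$ in the ground model:
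\begin{equation}\label{eq:names}
\parbox{0.78\textwidth}{if $\tau[S]\cap a=\tau'[S]\cap a$, then $\tau|s$ and $\tau'|s$ agree on $\Ss\times a$ for all sufficiently strong $s\in S$.}
\end{equation}

\begin{lemma}\label{lem:small}
If $\Ss\in V[H]$ has size at most $\kappa$ and $S$ is $\Ss$-generic over $V[H]$, then in $V[H][S]$ every filter extending $\cW_n$ detects $\gamma$.
\end{lemma}
\begin{proof}
Let $\Omega=\delta<\mu_n$, and in $V[H]$ fix names $\tau_{\xi,b}$ ($b<\kappa$) whose interpretations include the members of $Y_\xi$. Apply Lemma~\ref{lem:detect} to the families $\{\tau_{\xi,b}|s:b<\kappa,\ s\in\Ss\}$. We get $Z'$, a set $\Ss\times a$, and $\psi'$. Let $Z=\{y[S]:y\in Z'\}$. For $v\subseteq a$ choose a name $\tau$ for $v$ that is forced to be a subset of $a$. Let $\psi(v)$ be the eventual value of $\psi'(\tau|s)$ as $s$ runs through $S$, or $0$ if there is none. If $\tau_{\xi,b}[S]\notin Z$, then $\tau_{\xi,b}|s\notin Z'$ for all $s\in S$. So by \eqref{eq:names}, $Z$, $a$ and $\psi$ are as required.
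\end{proof}

\subsection{Coding finite sequences into ultrafilters}
Let $E$ be the set of inaccessible $\alpha<\kappa$ that are closed under $\ell$. Let $\E_\alpha$ consist of the partial functions from $\ell(\alpha)\times\omega\times\alpha^+$ to $2$ of size at most $\alpha$, and let $\E$ be the Easton product of the $\E_\alpha$ for $\alpha\in E$. Let $e$ be $\E$-generic over $V[H]$, with generic functions $\vec e=\langle e_\alpha:\alpha\in E\rangle$, and put
\[
V^*=V[H][e].
\]
By the usual Easton analysis, $V^*$ has the same cofinalities as $V$, and the members of $E\cup\{\kappa\}$ remain inaccessible. If $\ell(\alpha)=\alpha^{++}$ for infinite $\alpha$, then GCH still holds below $\kappa$. In $V^*$ we have $2^\kappa=\kappa^+$ and $2^{\kappa^+}\ge\mu$, and each set of ordinals of size $\kappa$ is covered by one of size $\kappa$ in $V$.

For $\xi<\mu$ put $\rho(\xi)=z_\xi(\kappa)$, and define $w_\xi:\kappa^+\to2$ by $w_\xi(\epsilon)=\min\{1,z_\xi(\epsilon)\}$. Let $\cT$ be the tree of finite sequences $t$ such that $\lambda\le t(k)<\mu_k$ for all $k<|t|$, and such that $\rho(t):=\rho\circ t$ is a strictly increasing sequence from $E$. Write $\Ll(\alpha)=\Col(\ell(\alpha)^+,{<}\kappa)^{V^*}$.

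\begin{theorem}\label{thm:prep}
In $V^*$ there are $\kappa$-complete ultrafilters $\cU_t$ on $\mu_{|t|}$, for $t\in\cT$, whose ultrapower embeddings $J_t:V^*\to M_t$ have the following properties.
\begin{enumerate}
\item $J_t$ agrees with $j$ on $V_{\kappa+1}$, and $[\xi\mapsto z_\xi(\beta)]=\beta$ for all $\beta<\lambda$. In particular $[\rho]=\kappa$. Also $t\cat\xi\in\cT$ for almost all $\xi$.
\item For each $f:\kappa\to\kappa$ in $V^*$, the ordinal $J_t(f)(\kappa)$ lies in $X$ and does not depend on $t$. Hence neither does the normal measure $U=\{A:\kappa\in J_t(A)\}$.
\item There is a filter $K$, generic for $[\alpha\mapsto\Ll(\alpha)]_U$ over $\Ult(V^*,U)$, such that for each $t$ the set $\{J_t(f)(\kappa):[f]_U\in K\}$ generates a filter $K_t$ that is generic for $J_t(\Ll)(\kappa)$ over $M_t$.
\item For each $B\subseteq\lambda\setminus X$ in $V$ of size at most $\kappa$ there is $P\subseteq\kappa^+$ such that the functions $w_\xi\res P$, for $\lambda\le\xi<\mu$, are pairwise distinct, and
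\[
J_t(\vec e\,)_\kappa(\beta,k,\epsilon)=w_{t(k)}(\epsilon)\qquad(t\in\cT,\ \beta\in B,\ k<|t|,\ \epsilon\in P).
\]
\item $\cU_t$ detects $\gamma$.
\item If $\delta<\mu_{|t|}$ and the sets $S_\xi\subseteq\delta$ have size at most $\kappa$, then a single set of size at most $\kappa$ includes $S_\xi$ for $\cU_t$-almost all $\xi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $j(\E)=\E\times\E_\kappa\times\E'$. Here $\E_\kappa$ consists of the partial functions from $\lambda\times\omega\times\kappa^+$ to $2$ of size at most $\kappa$, and $\E'$ is $\lambda^+$-closed in $M$. A dense open set $j(f)(\beta)\subseteq\E'$ includes a dense open set belonging to $X$, namely the intersection of all dense open sets of the form $j(f)(\beta')$ with $\beta'<\lambda$. There are only $\kappa^+$ dense open subsets of $\E'$ in $X$, and $X$ is closed under $\kappa$-sequences. So in $V$ there is an $\E'$-generic filter $e'$ over $M$ that is generated by members of $X$.

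For $t\in\cT$ define, with addition of values modulo $2$,
\[
h_t(\beta,k,\epsilon)=
\begin{cases}
w_{\omega\cdot\beta+k}(\epsilon)+w_{t(k)}(\epsilon)&\text{if }\beta\notin X\text{ and }k<|t|,\\
w_{\omega\cdot\beta+k}(\epsilon)&\text{otherwise.}
\end{cases}
\]
The sequence $\langle w_\xi:\xi<\lambda\rangle$ is Cohen generic over $V[\langle w_\xi:\lambda\le\xi<\mu\rangle]$, and $h_t$ is a translate of it by a function in that model. So $h_t$ is $\E_\kappa$-generic over $V$, and $e\times h_t$ is generic over $V$. By Easton's lemma in $M$, the filter $e^t=e\times h_t\times e'$ is $j(\E)$-generic over $M$. By Lemma~\ref{lem:W}(2), it is generic over $M_n$, where $n=|t|$. Thus $J_n$ lifts to $J_t:V^*\to M_t=M_n[e^t]$. This is the ultrapower embedding of $\cU_t=\{A:\mu_n\in J_t(A)\}\supseteq\cW_n$. Now (1) follows from Lemma~\ref{lem:W}, and (5) from Lemma~\ref{lem:small}.

(2) The set $\E_\kappa\cap X$ consists of the conditions whose domain is included in $(X\cap\lambda)\times\omega\times\kappa^+$. So $e^t\cap X$ does not depend on $t$. We claim that it meets every dense open $O\subseteq j(\E)$ with $O\in X$. By the closure of $\E'$, there is $r'\in e'\cap X$ such that $\{r:(r,r')\in O\}$ is dense in $\E\times\E_\kappa$. By elementarity, the members of this set that lie in $X$ are dense in $\E\times(\E_\kappa\cap X)$. One of them belongs to $e\times h_t$, by genericity over $V$. This proves the claim. Now $f$ has an $\E$-name $\dot f\in V$, and the claim shows that $j(\dot f)(\kappa)$ is decided by a condition in $e^t\cap X$. This gives (2).

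(3) The model $\Ult(V^*,U)$ is closed under $\kappa$-sequences. The poset in question is $\kappa^+$-closed, and has only $\kappa^+$ subsets in that model. So $K$ exists. Every subset of $J_t(\Ll)(\kappa)$ in $M_t$ is coded by a name in $V^M_{j(\kappa)+1}$, so it has the form $J_t(f)(\beta)$ with $\dom f=\kappa$ and $\beta<\lambda$. The poset is $\lambda^+$-closed in $M_t$. Intersecting over $\beta<\lambda$ as above, we see that each dense open set includes one of the form $J_t(f')(\kappa)$. So $K_t$ is generic.

(4) Let $P=\{\epsilon:w_{\omega\cdot\beta+k}(\epsilon)=0\text{ for all }\beta\in B\text{ and }k<\omega\}$. The displayed equation holds by the definition of $h_t$. Conditions in $\A$ can have size $\kappa$, so by density any two functions $w_\xi,w_{\xi'}$ with distinct $\xi,\xi'\ge\lambda$ differ at a point of $P$.

(6) Apply (5) to $Y_\xi=\{\{\zeta\}:\zeta\in S_\xi\}$. For almost all $\xi$ we have $z_\xi(\gamma)\ne\psi(\emptyset)$, and then each $\zeta\in S_\xi$ satisfies $\zeta\in a$ or $\{\zeta\}\in Z$.
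\end{proof}

\section{Forcing a minimal failure of SCH}\label{sec:forcing}

\subsection{The forcing and its basic properties}\label{ss:basic}
We work in $V^*$. For $t\in\cT$ of length $n$, with $\rho(t)=\langle\rho_0,\dots,\rho_{n-1}\rangle$, put
\[
\C_t=\prod_{k\le n}\Col(\nu_k,{<}\rho_k),
\]
where $\nu_0=\omega_1$, $\nu_{k+1}=\ell(\rho_k)^+$ and $\rho_n=\kappa$. Let $\Ss_t$ be the product of the first $n$ factors. Then $\Ss_{t\cat\xi}$ is a subposet of $\C_t$ of size $\rho(\xi)$, and $\C_{t\cat\xi}=\Ss_{t\cat\xi}\times\Ll(\rho(\xi))$. These posets depend only on the values of $\rho$.

A \emph{stem} is a pair $(t,c)$ with $t\in\cT$ and $c\in\C_t$. A \emph{guide} is a family of functions $\Gamma=\langle\Gamma_u:u\in\cT\rangle$ such that:
\begin{itemize}
\item $\dom\Gamma_u\in\cU_u$ and $[\Gamma_u]\in K_u$;
\item if $\xi\in\dom\Gamma_u$, then $u\cat\xi\in\cT$ and $\Gamma_u(\xi)\in\Ll(\rho(\xi))$.
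\end{itemize}
Write $\Gamma'_u\le\Gamma_u$ if $\dom\Gamma'_u\subseteq\dom\Gamma_u$ and $\Gamma'_u(\xi)\le\Gamma_u(\xi)$ on the smaller domain. We say that $\Gamma'$ \emph{refines} $\Gamma$ if this holds for all $u$.

\begin{definition}
For stems, $(t',c')\le_\Gamma(t,c)$ means that $t\subseteq t'$, that $c'_k\le c_k$ for $k\le|t|$, and that for $|t|\le k<|t'|$ we have
\[
t'(k)\in\dom\Gamma_{t'\res k}\quad\text{and}\quad c'_{k+1}\le\Gamma_{t'\res k}(t'(k)).
\]
A condition in $\Pp$ is a triple $(t,c,\Gamma)$ consisting of a stem and a guide. We put $(t',c',\Gamma')\le(t,c,\Gamma)$ if $(t',c')\le_\Gamma(t,c)$ and $\Gamma'_u\le\Gamma_u$ for all $u\supseteq t'$.

The poset $\Q$ is defined in the same way, using the tree of increasing finite sequences from $E$, the identity map in place of $\rho$, and $U$ and $K$ at every node.
\end{definition}

Everything in this subsection applies to both posets, and we state it for $\Pp$. The model $M_u$ is closed under $\kappa$-sequences, so any $\kappa$ members of $K_u$ have a lower bound in $K_u$. Together with \L o\'s's theorem and $[\rho]=\kappa$, this gives the following facts.
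\begin{itemize}
\item[(G1)] Fewer than $\kappa$ guides have a common refinement.
\item[(G2)] Given guides $\Gamma^i$ for $i<\kappa$, there is a guide $\Gamma$ such that whenever $\xi\in\dom\Gamma_u$ and $i<\rho(\xi)$, we have $\xi\in\dom\Gamma^i_u$ and $\Gamma_u(\xi)\le\Gamma^i_u(\xi)$.
\item[(G3)] Given guides $\Gamma^t$ for $t\in\cT$, there is a guide $\Gamma$ with $\Gamma_u\le\Gamma^t_u$ whenever $t\subseteq u$.
\end{itemize}
In particular, conditions with the same stem are compatible. So $\Pp$ is $\mu^+$-c.c., while $\Q$ is $\kappa^+$-c.c.\ and has size $\kappa^+$.

Write $(t,c)\fs\varphi$ if some condition with stem $(t,c)$ forces $\varphi$. A set $B$ of stems is \emph{open} if it is closed under strengthening $c$. For open $B$, let $\partial B$ be the set of stems $(t,c)$ such that, for some guide $\Gamma$, we have $(t\cat\xi,c\cat\Gamma_t(\xi))\in B$ for all $\xi\in\dom\Gamma_t$. The set $\partial B$ is also open.

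\begin{lemma}\label{lem:step}
For each open $B$ there is a guide $\Gamma$ with the following property, which passes to its refinements. If $\xi\in\dom\Gamma_t$, $d\le\Gamma_t(\xi)$ and $(t\cat\xi,c\cat d)\in B$, then
\[
(t\cat\xi,c\cat\Gamma_t(\xi))\in B\quad\text{and}\quad(t,c)\in\partial B.
\]
\end{lemma}
\begin{proof}
Fix $t$. In $M_t$, the function $\xi\mapsto\{(c,d):(t\cat\xi,c\cat d)\in B\}$ represents an open set $B^*\subseteq\C_t\times J_t(\Ll)(\kappa)$. As $|\C_t|=\kappa$, there is $d^*\in K_t$ such that for each $c\in\C_t$, either $(c,d^*)\in B^*$, or $(c,d)\notin B^*$ for all $d\le d^*$. Let $R=\{c:(c,d^*)\in B^*\}$. Then $(t,c)\in\partial B$ for all $c\in R$, and $R=J_t(R)\cap\C_t$. By \L o\'s's theorem, a suitable function $\Gamma_t$ representing $d^*$ is as required.
\end{proof}

\begin{lemma}[Prikry property]\label{lem:prikry}
For each sentence $\varphi$ there is a guide $\Gamma^\varphi$ such that if $(t',c')\le_{\Gamma^\varphi}(t,c)$ and $(t',c')\fs\varphi$, then $(t,c'\res(|t|+1))\fs\varphi$. Consequently, for each stem $(t,c)$ there is $c'\le c$ with $(t,c')\fs\varphi$ or $(t,c')\fs\neg\varphi$.
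\end{lemma}
\begin{proof}
Let $B=\{(t,c):(t,c)\fs\varphi\}$. We claim that $\partial B\subseteq B$. Suppose $\Gamma$ witnesses $(t,c)\in\partial B$. For each $\xi\in\dom\Gamma_t$ choose a guide witnessing $(t\cat\xi,c\cat\Gamma_t(\xi))\in B$. Merge these guides and $\Gamma$ into one guide $\Gamma'$, using (G3) and (G1). Every extension of $(t,c,\Gamma')$ with a longer stem forces $\varphi$, so $(t,c)\in B$.

Now let $\Gamma^\varphi$ be given by Lemma~\ref{lem:step} for $B$, and remove the points of $t'$ beyond $t$ one at a time. For the last assertion, take a common refinement $\Gamma$ of $\Gamma^\varphi$ and $\Gamma^{\neg\varphi}$, and extend $(t,c,\Gamma)$ to decide $\varphi$.
\end{proof}

Let $G$ be $\Pp$-generic over $V^*$. It gives a branch $D$ through $\cT$. From now on $\rho_n$ denotes $\rho(D(n))$; these ordinals are cofinal in $\kappa$. The filter $G$ also gives filters $G_k$ on $\Col(\nu_k,{<}\rho_k)$, and $G_{\le n}=G_0\times\dots\times G_n$ is $\Ss_{D\res(n+1)}$-generic over $V^*$. Say that $G$ \emph{obeys $\Gamma$ from $m$} if for all $k\ge m$,
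\[
D(k)\in\dom\Gamma_{D\res k}\quad\text{and}\quad\Gamma_{D\res k}(D(k))\in G_{k+1}.
\]
By density, every guide is obeyed from some $m$. In particular, for each family $\langle A_u:u\in\cT\rangle\in V^*$ with $A_u\in\cU_u$,
\begin{equation}\label{eq:star}
D(n)\in A_{D\res n}\text{ for almost all }n.
\end{equation}
Here and below, ``almost all $n$'' means all but finitely many. Moreover, $G$ is exactly the set of conditions $(D\res n,c,\Gamma)$ such that $c\in G_{\le n}$ and $\Gamma$ is obeyed from $n$. Indeed, this set includes $G$ and its members are pairwise compatible.

\begin{lemma}\label{lem:read}
If $G$ obeys $\Gamma^\varphi$ from $m$ and $\varphi$ holds in $V^*[G]$, then $(D\res m,c)\fs\varphi$ for some $c\in G_{\le m}$. If $G$ also obeys $\Gamma^{\neg\varphi}$ from $m$, the converse holds too.
\end{lemma}
\begin{proof}
There are $n\ge m$ and $c'\in G_{\le n}$ with $(D\res n,c')\fs\varphi$. After strengthening $c'$ within $G_{\le n}$, we have $(D\res n,c')\le_{\Gamma^\varphi}(D\res m,c'\res(m+1))$, and Lemma~\ref{lem:prikry} applies. For the converse, apply this to $\neg\varphi$ and use the compatibility of conditions with the same stem.
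\end{proof}

\begin{lemma}\label{lem:slalom}
Let $\dot\zeta$ be a name for an ordinal. There are a guide $\Gamma$ and a function $S:\cT\to\pow(\kappa)$, with $|S(t\cat\xi)|\le\rho(\xi)$, such that the following holds for every generic $G$. If $G$ obeys $\Gamma$ from $n$ and $\dot\zeta[G]<\rho_{n+1}$, then $\dot\zeta[G]\in S(D\res(n+1))$.
\end{lemma}
\begin{proof}
For $i<\kappa$ let $\varphi_i$ be the sentence $\dot\zeta=i$. Let $B$ be the set of stems $(t,c)$ such that $(t,c)\fs\varphi_i$ for some $i$. Let $\Gamma$ satisfy (G2) for the guides $\Gamma^{\varphi_i}$ and Lemma~\ref{lem:step} for $B$. For $\xi\in\dom\Gamma_t$ put
\[
S(t\cat\xi)=\{i:(\exists c\in\Ss_{t\cat\xi})\ (t\cat\xi,c\cat\Gamma_t(\xi))\fs\varphi_i\},
\]
and let $S$ be empty elsewhere. Suppose that $G$ obeys $\Gamma$ from $n$ and $i=\dot\zeta[G]<\rho_{n+1}$. Then $G$ obeys $\Gamma^{\varphi_i}$ from $n+1$. So $(D\res(n+1),c\cat d)\fs\varphi_i$ for some $c\cat d\in G_{\le n+1}$, and we may assume $d\le\Gamma_{D\res n}(D(n))$. By Lemma~\ref{lem:step}, the stem obtained by replacing $d$ with $\Gamma_{D\res n}(D(n))$ is in $B$. It must decide the same value $i$.
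\end{proof}

\subsection{The two models}
A guide $\Delta$ for $\Q$ lifts to a guide for $\Pp$, given by $\Delta^\uparrow_u(\xi)=\Delta_{\rho(u)}(\rho(\xi))$. Write $\vec\rho=\langle\rho_n:n<\omega\rangle$. Let $G'$ be the filter of all $(\vec\rho\res n,c,\Delta)\in\Q$ such that $c\in G_{\le n}$ and $G$ obeys $\Delta^\uparrow$ from $n$.

\begin{lemma}\label{lem:proj}
The filter $G'$ is $\Q$-generic over $V^*$. If $(\rho(t),c)\fs_\Q\varphi$, then $(t,c)\fs_\Pp$ ``$\varphi$ holds in $V^*[\dot G']$''.
\end{lemma}
\begin{proof}
Let $O\subseteq\Q$ be dense open and let $(t,c,\Gamma)\in\Pp$. Let $B_0$ be the set of stems of members of $O$, and put $B_{k+1}=\partial B_k$. Let $\Delta$ satisfy Lemma~\ref{lem:step} for all the $B_k$. Extend $(\rho(t),c,\Delta)$ into $O$ and then remove the new points one at a time. This gives $c'\le c$ and $k$ with $(\rho(t),c')\in B_k$.

Now add $k$ points to $(t,c')$. At each step use a common refinement of $\Gamma$ and the lift of a guide witnessing membership in the current set $\partial B_i$. We reach $(t',c'')\le_\Gamma(t,c)$ with $(\rho(t'),c'',\Delta')\in O$ for some $\Delta'$. If $\Gamma'$ refines $\Gamma$ and $(\Delta')^\uparrow$, then $(t',c'',\Gamma')$ forces this member of $O$ into $G'$. The second assertion follows by lifting the witnessing guide.
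\end{proof}

We now define
\[
V_1=V^*[G']=V^*[\vec\rho,\langle G_k:k<\omega\rangle],\qquad V_2=V^*[G]=V_1[D].
\]

\begin{lemma}\label{lem:cover}
Let $\delta<\mu$, and let $R\in V^*$ assign to each $u\in\cT$ a subset of $\delta$ of size at most $\kappa$. Then $\bigcup_nR(D\res n)$ is covered by a set of size $\kappa$ in $V$.
\end{lemma}
\begin{proof}
Put $R_0=R$. For $u$ with $\mu_{|u|}>\delta$, use Theorem~\ref{thm:prep}(6) to choose $R_{k+1}(u)\subseteq\delta$ of size at most $\kappa$ that includes $R_k(u\cat\xi)$ for almost all $\xi$. By countable completeness and \eqref{eq:star}, there is $m$ such that $R_k(D\res(n+1))\subseteq R_{k+1}(D\res n)$ for all $k$ and all $n\ge m$. So $R(D\res n)\subseteq R_{n-m}(D\res m)$ for $n\ge m$. This gives a cover of size at most $\kappa$ in $V^*$, and hence one in $V$.
\end{proof}

\begin{lemma}\label{lem:cards}
\begin{enumerate}
\item Every bounded subset of $\kappa$ in $V_2$ lies in some $V^*[G_{\le m}]$.
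\item Every regular cardinal of $V$ above $\kappa$ remains regular in $V_2$.
\item If $f:\omega_1\to V$ is in $V_2$, then $f\res I\in V_1$ for some uncountable $I\subseteq\omega_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clause (1) follows from (G1) and Lemma~\ref{lem:read}.

(2) The chain condition handles regular $\theta>\mu$, so let $\kappa<\theta<\mu$ be regular in $V$. Let $\dot f$ name a function from some $\theta'<\theta$ to $\theta$. For $u\in\cT$, the set of $\zeta$ such that $(u,c)\fs\dot f(\eta)=\zeta$ for some $c$ and $\eta$ has size less than $\theta$. Let $\zeta_u<\theta$ be its supremum. Every value of $\dot f[G]$ is at most some $\zeta_{D\res n}$, and these ordinals are bounded in $\theta$ by Lemma~\ref{lem:cover}.

(3) The relation $f_n=\{(\eta,v):(\exists c\in G_{\le n})\ (D\res n,c)\fs\dot f(\eta)=\check v\}$ is a partial function in $V_1$, and $f\subseteq\bigcup_nf_n$. For some $n$ the set $I=\{\eta:f_n(\eta)=f(\eta)\}$ is uncountable. It lies in $V_1$ by (1).
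\end{proof}

Thus $V_1$ and $V_2$ have the same bounded subsets of $\kappa$, and the same cardinals and cofinalities. In both, $\kappa$ is a strong limit of cofinality $\omega$. The infinite cardinals below $\kappa$ are $\omega$, $\omega_1$, and the cardinals of $V$ in the intervals $[\rho_n,\ell(\rho_n)^+]$.

The model $V_1$ arises from $V[H]$ by a $\kappa^+$-c.c.\ forcing of size $\kappa^+$, and $V[H]$ has no new $\kappa$-sequences. So in $V_1$ we have $2^\kappa=\kappa^+$, $\lambda^\kappa=\lambda$, and $\theta^{\aleph_0}\le\theta^+$ for all $\theta\ge\kappa$. The last inequality also holds for infinite $\theta<\kappa$, since the models $V^*[G_{\le m}]$ add no $\omega$-sequences to $V$. By Silver's theorem, SCH holds in $V_1$.

For each $a\in V^M_{j(\kappa)}$ fix in $V$ a representation $a=j(f)(\beta)$ with $f:\kappa\to V_\kappa$ and $\beta<\lambda$. Take $\beta=\kappa$ whenever $a\in X$. Put
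\[
a^\xi=f(z_\xi(\beta)),\qquad a^{(n)}=a^{D(n)}.
\]
The function $\xi\mapsto a^\xi$ represents $a$ in every $M_t$. So by \L o\'s's theorem and \eqref{eq:star}, a property of $a$ in these ultrapowers reflects to $a^{(n)}$ for almost all $n$. For example, if $\beta<\beta'<\lambda$, then $\beta^{(n)}<\beta'^{(n)}<\ell(\rho_n)$ for almost all $n$. Hence $2^\kappa\ge\lambda$ in $V_2$. The array of the $a^{(n)}$ for $a\in X\cap V^M_{j(\kappa)}$ belongs to $V_1$, since it depends only on $\vec\rho$. Finally put
\[
C(n)=z_{D(n)}(\gamma).
\]
Then $\rho_n<C(n)<\rho_{n+1}$ for almost all $n$.

\begin{lemma}\label{lem:predict}
If $\Psi:\cT\to\kappa$ is in $V_1$, then $\Psi(D\res n)\ne C(n)$ for almost all $n$. In particular $C\notin V_1$.
\end{lemma}
\begin{proof}
Let $\dot\Psi$ be a $\Q$-name for $\Psi$. For each $t\in\cT$, apply Lemma~\ref{lem:slalom} in $\Q$ to $\dot\Psi(t)$, obtaining $\Delta^t$ and $S^t$. Choose functions $f_i:\kappa\to\kappa$ with $S^t(\rho(t)\cat\alpha)\subseteq\{f_i(\alpha):i<\alpha\}$ for all relevant $\alpha$. By Theorem~\ref{thm:prep}(2), each $J_t(f_i)(\kappa)$ lies in $X$ and so differs from $\gamma$. Hence
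\[
A_t=\{\xi:z_\xi(\gamma)\notin S^t(\rho(t\cat\xi))\}\in\cU_t.
\]
By (G3) there is a guide $\Gamma$ with $\dom\Gamma_t\subseteq A_t$ and with $\Gamma_u\le(\Delta^t)^\uparrow_u$ whenever $t\subseteq u$. Suppose that $G$ obeys $\Gamma$ from $n$ and $C(n)<\rho_{n+1}$. Put $t=D\res n$. Then $G'$ obeys $\Delta^t$ from $n$. So either $\Psi(t)\ge\rho_{n+1}$ or $\Psi(t)\in S^t(\vec\rho\res(n+1))$. In both cases $\Psi(t)\ne C(n)$.
\end{proof}

\subsection{Minimality for subsets of $\kappa$}
Let $\mathcal B$ be the set of functions from $\kappa$ to $j(\kappa)$ in $V$. It has size $\lambda$ and is included in $V^M_{j(\kappa)}$. For $b\in\mathcal B$, the set $b^{(n)}$ is a function from $\rho_n$ to $\kappa$ for almost all $n$. We say that $b$ \emph{captures} $Y\subseteq\kappa$ \emph{from $m$} if for all $n\ge m$, $b^{(n)}$ is such a function and $Y\cap\rho_{n+1}\subseteq\ran b^{(n)}$. We say that $b$ \emph{captures} $Y$ if it does so from some $m$.

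\begin{lemma}\label{lem:capture}
Every countable $Y\subseteq\kappa$ in $V_2$ is captured by some $b\in\mathcal B$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:slalom} to countably many names enumerating $Y$, and use (G1). We get $S\in V^*$ with $|S(t\cat\xi)|\le\rho(\xi)$ such that $Y\cap\rho_{n+1}\subseteq S(D\res(n+1))$ for almost all $n$. The set $R(t)=[\xi\mapsto S(t\cat\xi)]_{\cU_t}$ is a subset of $j(\kappa)$ of size at most $\kappa$. By Lemma~\ref{lem:cover} there is $b\in\mathcal B$ with $R(D\res n)\subseteq\ran b$ for all $n$. Whenever $R(t)\subseteq\ran b$, we have $S(t\cat\xi)\subseteq\ran b^\xi$ for $\cU_t$-almost all $\xi$. Now apply \eqref{eq:star}.
\end{proof}

For the rest of this subsection and the next, fix a set of ordinals $x_*\in V_2$ and put $N=V_1[x_*]$. We assume that $D\notin N$, and aim to show that $N=V_1$. The next lemma is where the coding is used.

\begin{lemma}\label{lem:decode}
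Let $y\in N$ be an $\omega$-sequence with $y(n)<\ell(\rho_n)$ for all $n$. Then there is $d:\kappa\to\lambda$ in $X$ such that $y(n)\in\ran d^{(n)}$ for almost all $n$.
\end{lemma}
\begin{proof}
Let $b\in\mathcal B$ capture $\ran y$. Replacing the values of $b$ that are at least $\lambda$ by $0$, we get $b:\kappa\to\lambda$ in $V$ and ordinals $i_n<\rho_n$ with $y(n)=b^{(n)}(i_n)$ for almost all $n$. Let $I=\{i<\kappa:b(i)\notin X\}$. Let $d$ agree with $b$ off $I$ and be $0$ on $I$. Then $d\in X$, since $X$ is closed under $\kappa$-sequences. For almost all $n$, the functions $b^{(n)}$ and $d^{(n)}$ agree on $\rho_n\setminus I$. So it suffices to show that $L=\{n:i_n\in I\}$ is finite.

Suppose that $L$ is infinite, and note that $L\in V_1$. Let $P$ be given by Theorem~\ref{thm:prep}(4) for $b[I]$. Fix $k<\omega$ and $\epsilon\in P$. If $|t|>k$, then by \L o\'s's theorem, $\cU_t$-almost all $\xi$ satisfy
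\[
e_{\rho(\xi)}(b^\xi(i),k,\epsilon^\xi)=w_{t(k)}(\epsilon)\quad\text{for all }i\in I\cap\rho(\xi).
\]
By \eqref{eq:star}, it follows that
\[
e_{\rho_n}(y(n),k,\epsilon^{(n)})=w_{D(k)}(\epsilon)\quad\text{for almost all }n\in L.
\]
Since $\kappa^+\subseteq X$, the left side is a function of $(n,k,\epsilon)$ that belongs to $N$. So $\langle w_{D(k)}\res P:k<\omega\rangle\in N$. The map $\xi\mapsto w_\xi\res P$ is injective on $[\lambda,\mu)$ and lies in $V^*$. Hence $D\in N$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:captureX}
Every countable $Y\subseteq\kappa$ in $N$ is captured by a member of $\mathcal B\cap X$.
\end{lemma}
\begin{proof}
Let $b=j(f)(\beta)\in\mathcal B$ capture $Y$. Let $y(n)$ be the least $\zeta<\ell(\rho_n)$ such that $f(\zeta)$ is a function from $\rho_n$ to $\kappa$ whose range includes $Y\cap\rho_{n+1}$, or $0$ if there is none. For almost all $n$ there is such a $\zeta$, namely $z_{D(n)}(\beta)$. Clearly $y\in N$. Take $d\in X$ from Lemma~\ref{lem:decode}. By elementarity of $X$, there is $b'\in\mathcal B\cap X$ whose range includes the range of $j(f)(d(i))$ whenever $i<\kappa$ and $j(f)(d(i))$ is a function from $\kappa$ to $j(\kappa)$. Reflecting this statement, we get $\ran f(y(n))\subseteq\ran b'^{(n)}$ for almost all $n$.
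\end{proof}

\begin{lemma}\label{lem:closure}
Let $(N',\mathcal B')$ be either $(V_2,\mathcal B)$ or $(N,\mathcal B\cap X)$. For each countable $Y\subseteq\kappa$ in $N'$, there are $m<\omega$ and a sequence $\langle b_k:k<\omega\rangle\in V_1$ from $\mathcal B'$ such that $Y$ is included in the closure of $\rho_m$ under the functions $b_k^{(n)}$, for $k<\omega$ and $n\ge m$.
\end{lemma}
\begin{proof}
Working in $N'$, build a continuous increasing chain $\langle Y_\epsilon:\epsilon<\omega_1\rangle$ of countable subsets of $\kappa$, with $Y_0=Y$. Given $Y_\epsilon$, use Lemma~\ref{lem:capture} or~\ref{lem:captureX} to choose $b_\epsilon\in\mathcal B'$ that captures it from some $m_\epsilon$. For each $n\ge m_\epsilon$ and $\zeta\in Y_\epsilon\cap\rho_{n+1}$, put into $Y_{\epsilon+1}$ the least $i<\rho_n$ with $b_\epsilon^{(n)}(i)=\zeta$.

There is $m$ such that $m_\epsilon=m$ for uncountably many $\epsilon$. By Lemma~\ref{lem:cards}(3), among these there are $\epsilon_0<\epsilon_1<\cdots$ with $\langle b_{\epsilon_k}:k<\omega\rangle\in V_1$. Put $Y'=\bigcup_kY_{\epsilon_k}$. For $n\ge m$, each member of $Y'\cap\rho_{n+1}$ is $b_{\epsilon_k}^{(n)}(i)$ for some $k$ and some $i\in Y'\cap\rho_n$. By induction on $n$, the set $Y'\cap\rho_n$ is included in the required closure.
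\end{proof}

\begin{corollary}\label{cor:subsets}
In $V_2$ we have $2^\kappa=\lambda$. Every subset of $\kappa$ in $N$ belongs to $V_1$.
\end{corollary}
\begin{proof}
The closures in Lemma~\ref{lem:closure} have size less than $\kappa$. In the first case there are at most $(\lambda^{\aleph_0})^{V_1}=\lambda$ of them. So $2^\kappa=\kappa^{\aleph_0}\le\lambda$ in $V_2$, and we have already seen the reverse inequality.

In the second case the closure belongs to $V_1$ and has size less than $\kappa$ there. As $V_2$ has no new bounded subsets of $\kappa$, we get $Y\in V_1$. Finally, fix in $V_1$ an enumeration of the bounded subsets of $\kappa$ in order type $\kappa$. Any $x\subseteq\kappa$ in $N$ is determined by the countable set of indices of the sets $x\cap\rho_n$, so $x\in V_1$.
\end{proof}

\subsection{Minimality for arbitrary sets of ordinals}
Suppose toward a contradiction that $N\ne V_1$. Let $\delta$ be least such that some $x\subseteq\delta$ lies in $N\setminus V_1$, and fix a $\Pp$-name $\dot x$ for such an $x$. Then $\delta$ is a cardinal, $\delta>\kappa$ by Corollary~\ref{cor:subsets}, and $x\cap\beta\in V_1$ for all $\beta<\delta$.

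\begin{lemma}\label{lem:cases}
Either $\cf\delta>\mu$, or $\delta$ is regular and $\kappa<\delta<\mu$.
\end{lemma}
\begin{proof}
Suppose that $\theta=\cf\delta<\mu$, and fix a cofinal sequence $\langle\delta_i:i<\theta\rangle\in V_1$. Enumerate $\pow(\delta)^{V_1}$ by ordinals in $V_1$. Since $\Pp$ is $\mu^+$-c.c., all the sets $x\cap\delta_i$ lie in a set in $V_1$ of size at most $\mu$. In $V_1$, this set can be injected into $\pow(\kappa^+)$. So $x$ is interdefinable over $V_1$ with a subset of $\theta\times\kappa^+$. By minimality, $\delta=\max\{\theta,\kappa^+\}$.
\end{proof}

We approximate $x$ by sets in $V_1$. For $t\in\cT$ let
\[
\sigma_t=\{(c,\zeta)\in\C_t\times\delta:\text{there is no }c'\le c\text{ with }(t,c')\fs\zeta\notin\dot x\},
\]
and put $x_t=\sigma_t[G_{\le|t|}]$ and $x_n=x_{D\res n}$. The family $\langle x_t:t\in\cT\rangle$ belongs to $V_1$. By Lemma~\ref{lem:read}, for each $\zeta<\delta$ we have
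\begin{equation}\label{eq:limit}
\zeta\in x\iff\zeta\in x_n\qquad\text{for almost all }n.
\end{equation}

\begin{lemma}\label{lem:segments}
For each $\beta<\delta$, the sequence $\langle x_n\cap\beta:n<\omega\rangle$ belongs to $V_1$.
\end{lemma}
\begin{proof}
Let $\tau$ be a $\Q$-name for $x\cap\beta$. Define sets $\sigma'_v$ from $\tau$ and $\Q$ just as the $\sigma_t$ were defined from $\dot x$ and $\Pp$. The sequence of the sets $\sigma'_{\vec\rho\res n}[G_{\le n}]\cap\beta$ is in $V_1$. It suffices to show that it agrees with $\langle x_n\cap\beta\rangle$ for almost all $n$.

Let $n$ be large and $t=D\res n$. There is $c^0\in G_{\le n}$ with $(t,c^0)\fs\dot x\cap\beta=\tau[\dot G']$. Let $c\le c^0$ and $\zeta<\beta$. If $(\rho(t),c)\fs_\Q\zeta\notin\tau$, then $(t,c)\fs_\Pp\zeta\notin\dot x$ by Lemma~\ref{lem:proj}. Conversely, suppose that $(t,c)\fs_\Pp\zeta\notin\dot x$. By the Prikry property of $\Q$, some stem $(\rho(t),c')$ with $c'\le c$ decides $\zeta\in\tau$. By Lemma~\ref{lem:proj} it must decide negatively. Hence $\sigma_t$ and $\sigma'_{\rho(t)}$ agree on all pairs $(c,\zeta)$ with $c\le c^0$ and $\zeta<\beta$. Both sets are closed under strengthening $c$, so their interpretations agree below $\beta$.
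\end{proof}

\begin{lemma}\label{lem:thin}
There is a family $B\in V_1$ of subsets of $\delta$ with $|B|<\cf\delta$ that contains every $x_n$.
\end{lemma}
\begin{proof}
If $\cf\delta>\mu$, take $B=\{x_t:t\in\cT\}$. So assume that $\delta$ is regular and $\kappa<\delta<\mu$.

Let $\Ss$ be the union of the posets $\Ss_t$. It has size $\kappa$. Call $Y\subseteq\pow(\Ss\times\delta)$ \emph{closed} if $\{(s',\zeta)\in y:s'\le s\}\in Y$ whenever $y\in Y$ and $s\in\Ss$. Every family of size at most $\kappa$ is included in a closed one of size at most $\kappa$.

For $t\cat\xi\in\cT$, regard $\sigma_t\cap(\Ss_{t\cat\xi}\times\delta)$ as an $\Ss_{t\cat\xi}$-name $\dot x_{t,\rho(\xi)}$. It depends only on $t$ and $\rho(\xi)$. Put $\dot x_n=\dot x_{D\res n,\rho_n}$, so that $x_n=\dot x_n[G_{\le n}]$.

In $V^*$, let $Y^0_t$ be a closed family of size at most $\kappa$ containing all the sets $\dot x_{t,\alpha}|s$. Recursively in $r<\omega$, for each $t$ with $\mu_{|t|}>\delta$, apply Theorem~\ref{thm:prep}(5) to $\xi\mapsto Y^r_{t\cat\xi}$. We get a closed family $Y^{r+1}_t$ in the role of $Z$, a set $\Ss\times a^r_t$ in the role of $a$, and a function $\psi^r_t$. By countable completeness and \eqref{eq:star}, there is $m$ such that for all $k\ge m$ and $r<\omega$,
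\begin{equation}\label{eq:detect}
y\in Y^r_{D\res(k+1)}\setminus Y^{r+1}_{D\res k}\ \Longrightarrow\
\psi^r_{D\res k}\bigl(y\cap(\Ss\times a^r_{D\res k})\bigr)=C(k).
\end{equation}

For $n\ge m$, let $k(n)$ be the least $k\in[m,n]$ such that $\dot x_n|s\in Y^{n-k}_{D\res k}$ for some $s\in G_{\le n}$. There is such a $k$, since $k=n$ works. The families are closed, so this membership holds for all sufficiently strong $s\in G_{\le n}$.

Suppose first that the numbers $k(n)$ are bounded, say by $k^*$. The union $Y$ of the families $Y^r_{D\res k}$, for $r<\omega$ and $m\le k\le k^*$, belongs to $V^*$ and has size at most $\kappa$. Then
\[
B=\{y[G_{\le n}]:y\in Y,\ n<\omega\}\cup\{x_n:n<m\}
\]
is as required.

It remains to rule out the other case. In that case there are an infinite set $L\subseteq[m,\omega)$ and numbers $n_k$, for $k\in L$, with $k(n_k)=k+1$. The map $k\mapsto n_k$ is a real, so it belongs to $V_1$. Since $\cf\delta>\kappa$, there is $\beta<\delta$ that includes all the sets $a^r_{D\res k}$. By Lemma~\ref{lem:segments}, we can choose in $V_1$ a sequence of $\Ss_{D\res(n+1)}$-names $\tau_n\in V^*$ with $\tau_n[G_{\le n}]=x_n\cap\beta$. Here we use that these posets depend only on $\vec\rho$.

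For $t\in\cT$ of length $k\in L$, put $n=n_k$ and $r=n-k-1$. Let $\Psi(t)$ be the eventual value of
\[
\psi^r_t\bigl((\tau_n|s)\cap(\Ss\times a^r_t)\bigr)
\]
as $s$ runs through $G_{\le n}$. In all other cases, or if there is no eventual value, let $\Psi(t)=0$. Then $\Psi\in V_1$. For $k\in L$, the minimality of $k(n)$ gives $\dot x_n|s\in Y^r_{D\res(k+1)}\setminus Y^{r+1}_{D\res k}$ for all sufficiently strong $s\in G_{\le n}$. By \eqref{eq:detect} and \eqref{eq:names}, $\Psi(D\res k)=C(k)$ for every $k\in L$. This contradicts Lemma~\ref{lem:predict}.
\end{proof}

\begin{theorem}\label{thm:minimal}
$V_2$ is a minimal extension of $V_1$.
\end{theorem}
\begin{proof}
Take $B$ from Lemma~\ref{lem:thin}. As $|B|<\cf\delta$, there is $\beta<\delta$ such that distinct members of $B$ differ below $\beta$. By Lemma~\ref{lem:segments}, $\langle x_n:n<\omega\rangle\in V_1$. So $x\in V_1$ by \eqref{eq:limit}, a contradiction. Thus for each set of ordinals $x_*\in V_2$, either $x_*\in V_1$ or $D\in V_1[x_*]$. In the second case $V_1[x_*]=V_2$.
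\end{proof}

\subsection{Proofs of the main theorems}
Under Hypothesis~\ref{hyp} we have shown that $V_1$ and $V_2$ have the same cardinals, cofinalities and bounded subsets of $\kappa$, that SCH holds in $V_1$, that $2^\kappa=\lambda$ in $V_2$, and that $V_2$ is minimal over $V_1$. A tail of $C$ is increasing and cofinal in $\kappa$. It is not in $V_1$ by Lemma~\ref{lem:predict}, so it generates $V_2$.

It remains to arrange Hypothesis~\ref{hyp}. Suppose that $j':V\to M'$ has critical point $\kappa$, that $\lambda\cup{}^\kappa\lambda\subseteq M'$, and that $j'(\ell)(\kappa)=\lambda$. The hull $\{j'(f)(\beta):f:\kappa\to V,\ \beta<\lambda\}$ includes $\lambda+1$ and contains a bijection from $\lambda$ onto ${}^\kappa\lambda$. So it is closed under $\kappa$-sequences, and its transitive collapse gives an embedding $j$ as in the hypothesis.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $j'$ witness that $\kappa$ is $(\kappa+k)$-strong. Take $\lambda=\kappa^{+k}$ and $\ell(\alpha)=\alpha^{+k}$ for infinite $\alpha$. Each interval $[\rho_n,\ell(\rho_n)^+]$ contains finitely many cardinals, so $\kappa=\aleph_\omega$ and $\lambda=\aleph_{\omega+k}$ in both models. If $k=2$, then GCH holds below $\kappa$ in $V^*$ and in each $V^*[G_{\le m}]$. By Lemma~\ref{lem:cards}(1), it holds below $\kappa$ in $V_1$ and $V_2$.
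\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Gitik and Shelah \cite{GS}, a strong cardinal carries a Laver function. That is, there is $\ell:\kappa\to V_\kappa$ such that for every set $a$ and all large enough $\theta$, some $\theta$-strong embedding $j'$ with critical point $\kappa$ satisfies $j'(\ell)(\kappa)=a$. Take $a=\lambda$. Then redefine $\ell(\alpha)$ to be a regular cardinal in $[\alpha^{++},\kappa)$ wherever it is not already one. This does not change $j'(\ell)(\kappa)$.
\end{proof}

\section{The forcing has to be large}\label{sec:large}

A minimal extension that adds a subset of $\kappa$ is generated by that subset. So the following proposition applies to every cardinal-preserving minimal extension that raises $2^\kappa$. It shows that the forcing must have antichains of size $\kappa^{+n}$ for every $n$, however small the increase is. The proof is Shelah's strong covering argument, see \cite{SW,EG}.

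\begin{proposition}
Let $\kappa$ be an infinite cardinal and $1\le n<\omega$. Let $W'$ be a cardinal-preserving $\kappa^{+n}$-c.c.\ generic extension of $W$, and suppose that $W'=W[A]$ for some $A\subseteq\kappa$. Then $2^\kappa$ has the same value in $W$ and $W'$.
\end{proposition}
\begin{proof}
Let $x\subseteq\kappa$ be in $W'$. There are a limit ordinal $\chi>\kappa$ and $B\subseteq\chi$ in $W$ with $x\in L_\chi[B,A]$. Call $Y\subseteq\chi$ \emph{closed} if it is the set of ordinals of an elementary submodel of $(L_\chi[B,A],\in,B,A)$ that includes $\kappa\cup\{\kappa,x\}$.

By the chain condition, $W$ contains a closed set of size at most $\kappa^{+n}$. Suppose that $Y\in W$ is closed and has size $\kappa^{+k+1}$. Write $Y$ in $W$ as the union of a continuous increasing chain of smaller sets of length $\kappa^{+k+1}$. This cardinal is regular in $W'$, so some member of the chain is closed. After finitely many such steps we get a closed $Y\in W$ of size $\kappa$.

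Collapsing the corresponding submodel gives $x\in L_{\bar\chi}[\bar B,A]$, where $\bar\chi<\kappa^+$ and $\bar B\subseteq\bar\chi$ belongs to $W$. There are at most $(2^\kappa)^W$ such pairs $(\bar\chi,\bar B)$, and each accounts for at most $\kappa$ sets $x$.
\end{proof}

We leave open whether the model $V_1$ in Theorem~\ref{thm:main} can satisfy the full GCH.

\begin{thebibliography}{99}
\bibitem{Cummings} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010, 775--883.
\bibitem{EG} E. Eslami and M. Golshani, \emph{Shelah's strong covering property and CH in $V[r]$}, arXiv:1510.02935.
\bibitem{FG} S.-D. Friedman and M. Golshani, \emph{Killing the GCH everywhere with a single real}, J. Symbolic Logic 78 (2013); arXiv:1510.02933.
\bibitem{Gitik} M. Gitik, \emph{Prikry-type forcings}, in: Handbook of Set Theory, Springer, 2010, 1351--1447.
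\bibitem{GG} M. Gitik and M. Golshani, \emph{Adding minimal fresh subsets to $\aleph_\omega$}, arXiv:2611.12039.
\bibitem{GKK} M. Gitik, V. Kanovei and P. Koepke, \emph{Intermediate models of Prikry generic extensions}, preprint, 2010.
\bibitem{GM} M. Gitik and M. Magidor, \emph{The singular cardinal hypothesis revisited}, in: Set Theory of the Continuum, Springer, 1992, 243--279.
\bibitem{GS} M. Gitik and S. Shelah, \emph{On certain indestructibility of strong cardinals and a question of Hajnal and Shelah}, Arch. Math. Logic 28 (1989), 35--42.
\bibitem{KRS} P. Koepke, K. R\"asch and P. Schlicht, \emph{A minimal Prikry-type forcing for singularizing a measurable cardinal}, J. Symbolic Logic 78 (2013), 85--100.
\bibitem{Magidor} M. Magidor, \emph{On the singular cardinals problem II}, Ann. of Math. 106 (1977), 517--547.
\bibitem{SW} S. Shelah and W. H. Woodin, \emph{Forcing the failure of CH by adding a real}, J. Symbolic Logic 49 (1984), 1185--1189.
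\bibitem{Yang} Yang Sen, \emph{Prikry-type forcing and minimal $\alpha$-degree}, arXiv:1310.0891.
\end{thebibliography}

\end{document}
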